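# A short proof of the mean square rate for the random walk approximation of forward–backward SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss, Labart and Luoto proved a mean square rate of convergence, at each fixed time, for the random walk approximation of a forward–backward SDE. We give a short proof of a stronger statement. A quadratic interpolation turns the scheme exactly into an Itô process, so the usual stability estimates for Lipschitz equations apply to the scheme and to its derivative in the initial point. No PDE regularity theory or Malliavin calculus is used. We obtain the sharp mean square rate $h^{1/2}$ without ellipticity and with only Lipschitz first derivatives in space.

## 1. The result

Let $B$ be a real Brownian motion with augmented filtration $(\mathcal F_s)$. On $[0,T]$ let $\Theta=(X,Y,Z)$ solve
$$
\begin{aligned}
dX_s&=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s, & X_0&=x,\\
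dY_s&=-f(s,\Theta_s)\,ds+Z_s\,dB_s, & Y_T&=g(X_T).
\end{aligned}\tag{1}
$$
Put $h=T/n$ and $t_j=jh$. Given signs $\varepsilon_j=\pm1$, the random walk scheme is
$$
\begin{aligned}
X^n_{j+1}&=X^n_j+h\,b(t_{j+1},X^n_j)+\sqrt h\,\sigma(t_{j+1},X^n_j)\,\varepsilon_{j+1}, & X^n_0&=x,\\
Y^n_{j+1}&=Y^n_j-h\,f(t_{j+1},\Theta^n_j)+\sqrt h\,Z^n_j\,\varepsilon_{j+1}, & Y^n_n&=g(X^n_n),
\end{aligned}\tag{2}
$$
where $\Theta^n_j=(X^n_j,Y^n_j,Z^n_j)$ depends only on $\varepsilon_1,\dots,\varepsilon_j$. In both theorems below, the signs come from the Skorokhod embedding
$$
\tau_0=0,\qquad \tau_{j+1}=\inf\{s>\tau_j:|B_s-B_{\tau_j}|=\sqrt h\},\qquad \sqrt h\,\varepsilon_{j+1}=B_{\tau_{j+1}}-B_{\tau_j}.\tag{3}
$$

### Previous results

Briand, Delyon and Mémin [1] proved convergence of random walk schemes for BSDEs, without a rate. For $X=B$, rates are known in $L^2$ [6], in Wasserstein distance [3], and for mean field equations [4]. Also for $X=B$, Tanaka [10] obtains first order convergence of the value function and its gradient, assuming a very smooth solution of the associated PDE.

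For a general diffusion $X$, the best result I know is the following, and I know of no proof other than the original one.

**Theorem A** (Geiss, Labart and Luoto [7, Theorem 3.1]). *Assume the following.*

- *$b$ and $\sigma$ are bounded, and $\inf\sigma>0$.*
- *$b,\sigma,f$ are $\frac12$-Hölder in time, uniformly in space.*
- *Their first and second space derivatives are bounded and Lipschitz in space, uniformly in time. Those of $b,\sigma$ are also locally Hölder in $(t,x)$.*
- *For some $\alpha\in(0,1]$ and $p_0\ge0$, both $\psi=g$ and $\psi=g''$ satisfy $|\psi(x)-\psi(y)|\le C(1+|x|^{p_0}+|y|^{p_0})|x-y|^\alpha$.*

*Then for large $n$, all $j<n$ and all $v\in[t_j,t_{j+1})$,*
$$
\mathbb E|Y_v-Y^n_j|^2+\mathbb E|Z_v-Z^n_j|^2\le C\,(1+|x|^{6p_0+8})^2\,h^{\frac12\wedge\alpha}.
$$

### What is new

We assume only the following, for some $K,q\ge1$.

**(H1)** $|b|$, $|\sigma|$ and $|f(\cdot,0)|$ are at most $K$.

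**(H2)** Each $\varphi\in\{b,\sigma,f\}$ is $C^1$ in its space variable $\theta$, with $|\nabla\varphi|\le K$ and
$$
|\varphi(t,\theta)-\varphi(s,\theta)|\le K|t-s|^{1/2},\qquad
|\nabla\varphi(t,\theta)-\nabla\varphi(s,\theta')|\le K\big(|t-s|^{1/3}+|\theta-\theta'|\big).
$$

**(H3)** $|g(x)|+|g'(x)|\le K(1+|x|)^q$ and $|g'(x)-g'(y)|\le K(1+|x|+|y|)^q|x-y|$.

**Theorem 1.** *Under (H1)–(H3), $Z$ has a continuous version. For every $p\ge2$ there are $C$ and $n_0$, depending only on $p,K,q,T$, such that for $n\ge n_0$, $j<n$ and $v\in[t_j,t_{j+1})$,*
$$
\|Y_v-Y^n_j\|_{L^p}+\|Z_v-Z^n_j\|_{L^p}\le C(1+|x|)^{2q}\,h^{1/4}.
$$

**Theorem 1 implies Theorem A.** The version of $Z$ used in [7] is the continuous one. Under the hypotheses of Theorem A we have $|g''(x)|\le C(1+|x|)^{p_0+1}$, so integration gives (H3) with $q=p_0+3$.

In (H1) and (H2), only the time regularity of $\nabla\varphi$ needs an argument. Since the second derivatives are Lipschitz, a central difference quotient of step $r$ approximates a first partial derivative within $Cr^2$. Hence
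$$
|\nabla\varphi(t,\theta)-\nabla\varphi(s,\theta)|\le Cr^2+C|t-s|^{1/2}/r,
$$
and we take $r=|t-s|^{1/6}$. Finally, $2q\le6p_0+8$, and $h^{1/2}\le h^{\frac12\wedge\alpha}$ for $h\le1$. ∎

### Method

The proof in [7] represents $Z$ by Malliavin weights and builds an approximate discrete analogue. To control that approximation it proves $C^{2,\alpha}$ estimates for a finite difference equation. It also needs second derivative bounds for the PDE and time regularity of $Z$. Two elementary observations replace all of this.

1. During one step of the embedding, the normalised Brownian increment $\xi$ runs from $0$ to $\pm1$, so $\xi^2$ runs from $0$ to $1$. Thus the Itô process $ha\xi^2+\sqrt h\,c\,\xi$ interpolates the discrete increment $ha+\sqrt h\,c\,\varepsilon$ exactly.

2. The estimate for $Z$ reduces to a comparison of two deterministic functions, for which any embedding may be used. Changing the barriers slightly keeps $\tau_j$ within order $h^{3/4}$ of $t_j$. This is what the exponent $1/3$ in (H2) requires.

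The other ingredients are classical: the variational equation [9], linearisation of BSDEs [5], and an exponential drift argument as in [8]. Comparing deterministic value functions is also the strategy of [3, 4], and the scheme is also differentiated in [7, 10].

Besides Itô calculus and the Doob and Burkholder–Davis–Gundy (BDG) inequalities, we use only well-posedness and moment bounds for Lipschitz SDEs and BSDEs. For a BSDE on $[t,T]$ whose progressive generator $F$ is $L$-Lipschitz in $(y,z)$, the statement is as follows [2, Proposition 3.2 and Theorem 4.2]. If $p\ge 2$ and the right side below is finite, there is a unique $L^p$ solution, and
$$
\Big\|\sup_s|Y_s|+\Big(\int_t^TZ_s^2\,ds\Big)^{1/2}\Big\|_{L^p}\le C_{p,L,T}\,\Big\||Y_T|+\int_t^T|F(s,0,0)|\,ds\Big\|_{L^p}.\tag{4}
$$

**Notation.** Throughout, $n$ is large. For a random variable $U$ and a number $\delta>0$, we write $U=O(\delta)$ if for every $p\ge2$ we have $\|U\|_{L^p}\le C\delta$ for all $n\ge n_0$. The constants $C,n_0$ depend only on $p,K,q,T$, and on $L$ in Section 3. They never depend on starting points or indices. By Hölder's inequality, $O(\delta)O(\delta')=O(\delta\delta')$.

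## 2. Two clocks

Fix $t\in[0,T]$, $k\in\{0,\dots,n\}$ and $\eta\in\{0,h^{1/4}\}$. Set $\tau_k=t$, and for $j\ge k$ define
$$
d_j=\tau_j-t-(j-k)h,\qquad r_j=\sqrt{h\,(1-\eta\operatorname{sgn}d_j)},
$$
$$
\tau_{j+1}=\inf\{s>\tau_j:|B_s-B_{\tau_j}|=r_j\},\qquad \varepsilon_{j+1}=(B_{\tau_{j+1}}-B_{\tau_j})/r_j .
$$
We call $\eta=0$ the *plain* clock; for $t=0$ and $k=0$ it is (3). We call $\eta=h^{1/4}$ the *steered* clock. It narrows the barriers when it is late and widens them when it is early.

**Lemma 2.** *For both clocks, $\tau_{j+1}-\tau_j=O(h)$, and $e^{\lambda\tau_n}=O(1)$ for each fixed $\lambda>0$. For $k\le j\le n$, we have $d_j=O(h^{1/2})$ for the plain clock and $d_j=O(h^{3/4})$ for the steered clock.*

*Proof.* Given $\mathcal F_{\tau_j}$, the increment $\tau_{j+1}-\tau_j$ has the law of $r_j^2\tau$, where $\tau$ is the exit time of an independent Brownian motion from $(-1,1)$. Recall that $\mathbb E\tau=1$ and that $\tau$ has an exponential tail. This gives the first claim. Expanding $\log\mathbb Ee^{\lambda\tau}$ at $\lambda=0$ gives an absolute constant $A\ge1$ such that, when $|\mu|h$ is small,
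$$
\mathbb E\big[e^{\mu(d_{j+1}-d_j)}\,\big|\,\mathcal F_{\tau_j}\big]\le\exp\big(-\mu\eta h\operatorname{sgn}d_j+A\mu^2h^2\big).\tag{5}
$$
For the plain clock, take $\mu=\pm h^{-1/2}$. Since $d_k=0$, we get $\mathbb Ee^{\mu d_j}\le e^{AT}$.

For the steered clock, take $\mu=\pm h^{-3/4}/(2A)$ and put $\kappa=\eta^2/(4A)$. If $\mu d_j>0$, the right side of (5) equals $e^{-\kappa}$. Otherwise it is at most $e^{3\kappa}$, and $e^{\mu d_j}\le1$. Therefore
$$
\mathbb Ee^{\mu d_{j+1}}\le e^{-\kappa}\,\mathbb Ee^{\mu d_j}+e^{3\kappa}-e^{-\kappa}.
$$
By induction, $\mathbb Ee^{\mu d_j}\le(e^{4\kappa}-1)/(e^\kappa-1)\le4e^{3\kappa}$.

In both cases $\mathbb Ee^{|\mu d_j|}\le C$, so $d_j=O(1/|\mu|)$. The bound on $e^{\lambda\tau_n}$ follows because $\tau_n\le2T+|d_n|$ and $|\mu|\to\infty$. ∎

## 3. Comparing a recursion with an Itô process

Fix either clock and let $\zeta=T\vee\tau_n$. For a process $V$, let $|V|_r$ be the norm of its path in $L^r([t,\zeta],ds)$; this is a random variable. By Lemma 2, $e^{\lambda\zeta}=O(1)$. In particular,
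$$
|V|_\infty=O(\delta)\ \Longrightarrow\ |V|_2=O(\delta)\ \Longrightarrow\ |V|_1=O(\delta).
$$

Let $L$ be a constant and $R\ge0$ a progressive process. We consider a forward and a backward condition on a triple of processes $(D,\beta,\gamma)$:

- **(F)** $\ |\beta|+|\gamma|\le L|D|+R$, and $|D_t|+|R|_2=O(\delta)$.
- **(B)** $\ |\beta|\le L(|D|+|\gamma|)+R$, and $|D_\zeta|+|R|_1=O(\delta)$.

The next lemma is the usual stability estimate. We prove it because the horizon is random.

**Lemma 3.** *Let $dD=\beta\,ds+\gamma\,dB$ on $[t,\zeta]$, and let $|D|_\infty$ have finite moments of all orders. If (F) or (B) holds, then $|D|_\infty+|\gamma|_2=O(\delta)$.*

*Proof.* For progressive $\ell,\ell'$ bounded by $L$, let $d\Gamma=\Gamma(\ell\,ds+\ell'dB)$ with $\Gamma_t=1$. For real $p$ we have $\Gamma^p\le e^{C\zeta}\mathcal E^{1/4}$ on $[t,\zeta]$, where $\mathcal E$ is the stochastic exponential of $4p\int\ell'dB$. The maximal inequality $\mathbb P(\sup\mathcal E\ge\lambda)\le1/\lambda$ gives $\mathbb E\sup\mathcal E^{1/2}\le2$. By Cauchy–Schwarz,
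$$
|\Gamma|_\infty+|1/\Gamma|_\infty=O(1).
$$

Under (F), write $\beta=\ell D+R'$ and $\gamma=\ell'D+R''$, with $\ell,\ell'$ as above and $|R'|,|R''|\le R$. Then
$$
d(D/\Gamma)=\Gamma^{-1}\big((R'-\ell'R'')\,ds+R''\,dB\big).
$$
BDG gives $|D/\Gamma|_\infty=O(\delta)$. Hence $|D|_\infty=O(\delta)$, and (F) bounds $|\gamma|_2$.

Under (B), write $\beta=-\ell D-\ell'\gamma+R'$ with $|R'|\le R$. The process $M=\Gamma D-\int_t^{\cdot}\Gamma R'\,ds$ satisfies $dM=\Gamma(\gamma+\ell'D)\,dB$. Its supremum is integrable, so it is a uniformly integrable martingale, and $M_\zeta=O(\delta)$. Doob's inequality and BDG give $|M|_\infty+|\Gamma(\gamma+\ell'D)|_2=O(\delta)$, and the claim follows. ∎

Now consider an Itô process and a recursion,
$$
dV=a\,ds+c\,dB\ \text{ on }[t,T],\qquad V^n_{j+1}=V^n_j+h\,a^n_j+\sqrt h\,c^n_j\,\varepsilon_{j+1}\ \text{ for }k\le j<n.
$$
Assume that $\sup|V|$ has finite moments of all orders. Assume also that $V^n_j,a^n_j,c^n_j$ are $\mathcal F_{\tau_j}$-measurable and take finitely many values.

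Extend $(V,a,c)$ by $(V_T,0,0)$ from time $T$ on. Define step processes
$$
(\hat V,\hat a,\hat c)=(V^n_j,a^n_j,c^n_j)\ \text{ on }[\tau_j,\tau_{j+1}),\qquad (\hat V,\hat a,\hat c)=(V^n_n,0,0)\ \text{ from }\tau_n\text{ on}.
$$
Write $\Delta V=V-\hat V$, $\Delta a=a-\hat a$ and $\Delta c=c-\hat c$.

**Lemma 4.** *Suppose that $(\Delta V,\Delta a,\Delta c)$ satisfies (F) or (B), and that $h^{1/4}(|a|_2+|c|_2)=O(\delta)$. Then*
$$
\max_{k\le j\le n}|\Delta V_{\tau_j}|+|\Delta V_\zeta|=O(\delta).
$$
*If also $h^{1/4}|R|_2=O(\delta)$, which is automatic under (F), then $|\Delta V|_2+|\Delta c|_2=O(\delta)$.*

*Proof.* On $[\tau_j,\tau_{j+1}]$ put $\xi_s=(B_s-B_{\tau_j})/r_j\in[-1,1]$ and
$$
\tilde V_s=V^n_j+h\,a^n_j\,\xi_s^2+\sqrt h\,c^n_j\,\xi_s .
$$
At $\tau_{j+1}$ we have $\xi=\varepsilon_{j+1}$ and $\xi^2=1$, so $\tilde V=V^n_{j+1}$ there. The pieces therefore join continuously. Keep $\tilde V$ constant after $\tau_n$. By Itô's formula, on $[\tau_j,\tau_{j+1})$,
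$$
d\tilde V=\frac h{r_j^2}\,\hat a\,ds+\frac{\sqrt h}{r_j}\big(\hat c+2\sqrt h\,\xi\,\hat a\big)\,dB .
$$

Let $D=V-\tilde V$ and write $dD=\beta\,ds+\gamma\,dB$. Then $D=\Delta V$ at every $\tau_j$ and at $\zeta$. Since $|r_j^2/h-1|\le h^{1/4}$, the gap
$$
G=|D-\Delta V|+|\beta-\Delta a|+|\gamma-\Delta c|
$$
satisfies
$$
G\le Ch^{1/4}(|\hat a|+|\hat c|)\le Ch^{1/4}\big(|a|+|c|+|\beta|+|\gamma|+G\big).
$$
Either hypothesis gives $|\beta|\le L(|D|+|\gamma|)+R+(L+1)G$. Inserting this and absorbing the multiples of $h^{1/4}G$ on the left, we get
$$
G\le Ch^{1/4}\big(|a|+|c|+|D|+|\gamma|+R\big).\tag{6}
$$

Replacing $(\Delta V,\Delta a,\Delta c)$ by $(D,\beta,\gamma)$ in the inequality of (F) or (B) costs at most $(L+1)G$. By (6), $(D,\beta,\gamma)$ therefore satisfies the same condition, with a larger $L$ and with $R$ replaced by $C\big(R+h^{1/4}(|a|+|c|)\big)$. In case (F), the term $Ch^{1/4}|\gamma|$ is absorbed on the left.

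Lemma 3 gives $|D|_\infty+|\gamma|_2=O(\delta)$, which proves the first claim. Under the extra assumption, (6) gives $|G|_2=O(\delta)$, which proves the second. ∎

## 4. The value functions and their derivatives

**The discrete functions.** For $hK<1$, define $u_n=g$ and, backwards in $j$,
$$
z_j(y)=\frac{u_{j+1}(y^+)-u_{j+1}(y^-)}{2\sqrt h},\qquad
u_j(y)=\frac{u_{j+1}(y^+)+u_{j+1}(y^-)}2+h\,f\big(t_{j+1},y,u_j(y),z_j(y)\big),
$$
where $y^\pm=y+h\,b(t_{j+1},y)\pm\sqrt h\,\sigma(t_{j+1},y)$. The second equation has a unique solution by contraction. The functions $u_j,z_j$ are $C^1$ by the implicit function theorem.

These two equations are equivalent to the backward equation of (2) written for both values of $\varepsilon_{j+1}$. So the solution of (2) is
$$
Y^n_j=u_j(X^n_j),\qquad Z^n_j=z_j(X^n_j).
$$

Start (2) from $X^n_k=y$, and let a dot denote the derivative in $y$ with the signs fixed. Then $\dot X^n_k=1$, $\dot Y^n_k=u_k'(y)$, $\dot Y^n_n=g'(X^n_n)\dot X^n_n$, and
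$$
\begin{aligned}
\dot X^n_{j+1}&=\dot X^n_j+h\,b_x(t_{j+1},X^n_j)\dot X^n_j+\sqrt h\,\sigma_x(t_{j+1},X^n_j)\dot X^n_j\,\varepsilon_{j+1},\\
\dot Y^n_{j+1}&=\dot Y^n_j-h\,\nabla f(t_{j+1},\Theta^n_j)\cdot\dot\Theta^n_j+\sqrt h\,\dot Z^n_j\,\varepsilon_{j+1}.
\end{aligned}
$$

**The continuous functions.** Start (1) from $X_t=x$. *Define* $\dot\Theta=(\dot X,\dot Y,\dot Z)$ as the solution of the linear system
$$
\begin{aligned}
d\dot X&=b_x(s,X)\dot X\,ds+\sigma_x(s,X)\dot X\,dB, & \dot X_t&=1,\\
d\dot Y&=-\nabla f(s,\Theta)\cdot\dot\Theta\,ds+\dot Z\,dB, & \dot Y_T&=g'(X_T)\dot X_T.
\end{aligned}
$$
We do not need to know that $\dot\Theta$ is a derivative. Both $\Theta$ and $\dot\Theta$ are adapted to the increments of $B$ after $t$, so
$$
u(t,x)=Y_t,\qquad w(t,x)=\dot Y_t,\qquad z(t,x)=\sigma(t,x)\,w(t,x)
$$
are deterministic.

**Proposition 5.** *For $t\in[0,T]$, $0\le k\le n$ and $x,y\in\mathbb R$, put*
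$$
W=(1+|x|+|y|)^q,\qquad \rho=h^{1/4}+|t-t_k|^{1/3}+|x-y|.
$$
*Then*
$$
|u(t,x)-u_k(y)|+|w(t,x)-u_k'(y)|\le CW^2\rho .
$$
*For $k<n$, also $|z(t,x)-z_k(y)|\le CW^2\rho$.*

*Proof.* Drive the scheme started at $(k,y)$ by a clock from Section 2. We apply Lemma 4 to $X$, $Y$, $\dot X$ and $\dot Y$ in turn. Steps 0 and 1 hold for both clocks, and the later steps use the steered clock.

**Step 0: preliminary bounds.** The moment bounds for SDEs and (4) give
$$
|X|_\infty=O(1+|x|),\qquad |\dot X|_\infty=O(1),\qquad |\Theta|_2+|\dot\Theta|_2+|w(t,x)|=O(W).
$$
Thus $|a|_2+|c|_2$ is $O(1)$ for $V=X,\dot X$ and $O(W)$ for $V=Y,\dot Y$. Since $h^{1/4}\le\rho$, the hypothesis of Lemma 4 on $a,c$ holds in all four applications.

Let $\nu=\frac12$ for the plain clock and $\nu=\frac13$ for the steered clock. Define the time mismatch
$$
m_s=|s-t_{j+1}|^\nu\ \text{ on }[\tau_j,\tau_{j+1})\cap[t,T)\ \ (k\le j<n),\qquad m_s=1\ \text{ on }[T\wedge\tau_n,\zeta].
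$$
Then $m\le C$. Since $\tau_j-t_j=d_j+t-t_k$,
$$
|m|_2^2\le\sum_{j=k}^{n-1}(\tau_{j+1}-\tau_j)\big(|d_j|+|d_{j+1}|+h+|t-t_k|\big)^{2\nu}+|d_n|+|t-t_k|.
$$
By Lemma 2, $|d_j|^{2\nu}=O(h^{1/2})$ for both clocks, and each term of the sum is $O(h\rho^2)$. Minkowski's inequality gives
$$
|m|_2=O(\rho).
$$

For a coefficient $\varphi$, let $\hat\varphi$ equal $\varphi(t_{j+1},\Theta^n_j)$ on $[\tau_j,\tau_{j+1})$ and $0$ from $\tau_n$ on. Let $\Delta\varphi=\varphi(s,\Theta_s)1_{s<T}-\hat\varphi$. Then
$$
|\Delta b|+|\Delta\sigma|\le C(|\Delta X|+m),\qquad |\Delta f|\le C|\Delta\Theta|+Cm(1+|\Theta|),\tag{7}
$$
and for the steered clock
$$
|\Delta b_x|+|\Delta\sigma_x|\le C(|\Delta X|+m),\qquad |\Delta\nabla f|\le C(|\Delta\Theta|+m).\tag{8}
$$
Before $T\wedge\tau_n$ these follow from (H2). Afterwards $m=1$, and they hold because $f$ grows linearly and the other coefficients are bounded.

**Step 1: $V=X$.** By (7), condition (F) holds with $R=Cm$ and $\delta=\rho$. Hence
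$$
\max_j|\Delta X_{\tau_j}|+|\Delta X_\zeta|+|\Delta X|_2=O(\rho).\tag{9}
$$
In particular $X^n_n=X_T-\Delta X_\zeta=O(1+|x|+|y|)$. So (H3) gives
$$
|g(X_T)-g(X^n_n)|+|g'(X_T)-g'(X^n_n)|=O(W\rho),\qquad g'(X^n_n)=O(W).\tag{10}
$$

**Step 2: $V=Y$.** Take $R=C|\Delta X|+Cm(1+|\Theta|)$. Cauchy–Schwarz gives $|R|_1=O(W\rho)$, and $m\le C$ gives $|R|_2=O(W)$. By (7) and (10), condition (B) holds with $\delta=W\rho$. Both parts of Lemma 4 apply, so
$$
|u(t,x)-u_k(y)|=|\Delta Y_t|\le CW\rho,\qquad |\Delta\Theta|_2=O(W\rho).\tag{11}
$$

**Step 3: $V=\dot X$.** For $\varphi=b_x,\sigma_x$ we have
$$
\Delta(\varphi\dot X)=\hat\varphi\,\Delta\dot X+(\Delta\varphi)\dot X.
$$
By (8), condition (F) holds with $R=C(|\Delta X|+m)|\dot X|$ and $\delta=\rho$. Hence $|\Delta\dot X_\zeta|+|\Delta\dot X|_2=O(\rho)$.

**Step 4: $V=\dot Y$.** The same product rule and (8) give the inequality in (B), with
$$
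R=C|\Delta\dot X|+C(|\Delta\Theta|+m)\,|\dot\Theta|.
$$
By Cauchy–Schwarz, (11) and Step 3,
$$
|R|_1\le C|\Delta\dot X|_1+C\big(|\Delta\Theta|_2+|m|_2\big)|\dot\Theta|_2=O(W^2\rho).
$$
By (10) and Step 3,
$$
\Delta\dot Y_\zeta=\big(g'(X_T)-g'(X^n_n)\big)\dot X_T+g'(X^n_n)\,\Delta\dot X_\zeta=O(W\rho).
$$
So (B) holds with $\delta=W^2\rho$, and $|w(t,x)-u_k'(y)|=|\Delta\dot Y_t|\le CW^2\rho$.

**Step 5: the bound for $z$.** Let $k<n$. By the mean value theorem, $z_k(y)=\sigma(t_{k+1},y)\,u_{k+1}'(y^*)$ for some $y^*$ with $|y^*-y|\le C\sqrt h$. Using Step 4 at $(k+1,y^*)$,
$$
|z(t,x)-z_k(y)|\le|\sigma(t,x)-\sigma(t_{k+1},y)|\,|w(t,x)|+K\,|w(t,x)-u_{k+1}'(y^*)|\le CW^2\rho.\qquad∎
$$

## 5. Proof of Theorem 1

**The Markov representation.** We first recover the classical formulas
$$
Y_s=u(s,X_s),\qquad Z_s=z(s,X_s)\tag{12}
$$
under our hypotheses.

The functions $u$ and $z$ are continuous. Indeed, apply Proposition 5 to $(t,x)$ and to $(t',x')$ with the same $k<n$ and $y=x'$, where $|t_k-t'|\le h$. Letting $n\to\infty$ shows that $u,z$ are locally $\frac13$-Hölder in time and locally Lipschitz in space.

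Now take $t=0$, $k=0$, $y=x$ and the steered clock. For $s<T\wedge\tau_n$ with $s\in[\tau_j,\tau_{j+1})$, apply Proposition 5 to the points $(s,X_s)$ and $(j,X^n_j)$:
$$
|Y_s-u(s,X_s)|+|Z_s-z(s,X_s)|\le C\big(1+|X_s|+|\Delta X_s|\big)^{2q}\big(h^{1/4}+m_s+|\Delta\Theta_s|\big).
$$
We have $|m|_2+|\Delta\Theta|_2=O(Wh^{1/4})$, so the right side tends to $0$ in measure on $[0,T]\times\Omega$. Also $\tau_n\to T$ in probability. The left side does not depend on $n$, so it vanishes almost everywhere. Thus $z(s,X_s)$ is a continuous version of $Z$. For this version, almost surely, (12) holds for all $s$.

**The error bound.** Keep $t=0$, $k=0$, $y=x$, and use the plain clock, which is the embedding (3). For $v\in[t_j,t_{j+1})$, Lemma 2 gives $\tau_j-v=O(h^{1/2})$. Since $b$ and $\sigma$ are bounded, BDG gives $X_v-X_{\tau_j\wedge T}=O(h^{1/4})$. With (9),
$$
X_v-X^n_j=(X_v-X_{\tau_j\wedge T})+\Delta X_{\tau_j}=O(h^{1/4}).
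$$
By (12) and Proposition 5, applied to the points $(v,X_v)$ and $(j,X^n_j)$,
$$
\begin{aligned}
|Y_v-Y^n_j|+|Z_v-Z^n_j|
&\le C\big(1+|X_v|+|X^n_j|\big)^{2q}\big(h^{1/4}+|X_v-X^n_j|\big)\\
&=O\big((1+|x|)^{2q}h^{1/4}\big).\qquad∎
\end{aligned}
$$

**Sharpness.** As noted in [7], the embedding (3) allows no better rate. Take $b=f=0$, $\sigma=1$ and $g(x)=x$. Then
$$
\mathbb E|Y_v-Y^n_j|^2=\mathbb E|B_v-B_{\tau_j}|^2=\mathbb E|\tau_j-v|.
$$
For fixed $v\in(0,T)$, the central limit theorem shows that this is at least a positive multiple of $h^{1/2}$ for large $n$.
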